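\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vacuum in mean field games with congestion]{Vacuum formation and failure of global classical solvability in mean field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
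We show that second order mean field games with congestion need not have classical solutions on long time intervals. This occurs in every dimension, for every congestion exponent in the interior of Lions' uniqueness range, and for analytic data with uniform initial density. The reason is that the agents can leave a region completely, although their individual noise is non-degenerate. For quadratic Hamiltonians we also give an explicit condition under which a smooth positive solution exists. The main tool is a localized energy method for the forward-backward system.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria among a continuum of agents by a backward Hamilton-Jacobi equation coupled to a forward Fokker-Planck equation. In a crowd it is harder to move where the density is high. To model this, Lions \cite{Lio} proposed that an agent moving with velocity $v$ at a point of density $m$ should pay $m^\alpha L(v)$, with $\alpha>0$. For $L(v)=|v|^2/2$ this leads to the \emph{congestion model}
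\begin{equation}\label{eq:model}
\left\{
\begin{array}{l}
\displaystyle -\partial_t u-\Delta u+\frac{|\nabla u|^2}{2m^\alpha}=F(x,m),\\[8pt]
\partial_t m-\Delta m-\nabla\cdot(m^{1-\alpha}\nabla u)=0,\\[4pt]
m(0,\cdot)=m_0,\qquad u(T,\cdot)=g.
\end{array}
\right.
\end{equation}
The Hamiltonian is non-separable, depends locally on $m$, and is singular at $m=0$. A classical solution must therefore have a positive density. Lions showed that there is at most one such solution if $F$ is increasing in $m$ and $\alpha\le2$.

The existence results for this model and its subquadratic versions fall into three groups. For \emph{short horizons}, solutions were constructed by Gomes and Voskanyan \cite{GV}, Graber \cite{Gra}, Cirant, Gianni and Mannucci \cite{CGM} and Ambrose \cite{Amb}. For \emph{stationary} problems with a positive source in the Fokker-Planck equation, smooth solutions were obtained in \cite{GM,EG}. For \emph{arbitrary horizons}, Achdou and Porretta \cite{AP} developed a theory of weak solutions, in which $m$ is allowed to vanish and the Hamilton-Jacobi equation is relaxed to an inequality. Empty regions are familiar in first order games \cite{EFGNV,CMP}. In \eqref{eq:model}, however, one may hope that the diffusion keeps the density positive, as it does for a Fokker-Planck equation with bounded drift. To the best of our knowledge, it has remained open whether classical solutions exist for every horizon.

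\medskip

We prove that they do not. For example, take $d\ge1$, $0<\alpha<2$, $m_0=1$, $g=0$ and $F=\lambda\cos(\pi x_1)$ on the torus, with $\lambda$ large. Then \eqref{eq:model} has a unique smooth solution for small $T$, and it has no classical solution for any $T\ge1$. If $m^\alpha$ is replaced by $(a+m)^\alpha$, the solutions exist for all $T$, and their densities tend to zero on a fixed open set of space-time faster than any power of $a$. On an interval with Neumann conditions, non-existence holds for \emph{every} $\alpha>0$ and \emph{all} data $m_0,g$, with a threshold for $\lambda$ that does not depend on them. Subquadratic Hamiltonians and increasing couplings of polynomial growth are included.

The mechanism is that motion is almost free where there are few agents, so that the last agents in an expensive region leave it arbitrarily fast. It can be seen in the pair $u=-c|x|^2$, $m^\alpha=\alpha c|x|^2$, which for $c>0$ and $x\neq0$ solves the two equations in \eqref{eq:model} with the constant right-hand side $F=2c(d+1/\alpha)$. This pair carries no current, and stationary solutions without current reduce to a scalar equation with sublinear absorption. The time dependent problem has no such reduction, and we know of no comparison principle for it.

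\medskip

Our argument is related to the energy method that Ambrose and M\'esz\'aros \cite{AM}, following \cite{Amb}, used for master equations with non-separable local Hamiltonians. There, each equation is estimated in its own direction of time, the coupling terms in one estimate are absorbed by the dissipation in the other, and the density is measured in Sobolev norms of negative order. The loop of inequalities closes because $T$ is small. We also run a loop of energy inequalities, a localized one on the nonlinear system, written in terms of $m$ and its primitive. Here the loop closes because the density is small: all the error terms are superlinear in $m$, while the potential gives a linear term with a good sign. The passage from such inequalities to a vanishing solution follows the local energy methods for free boundary problems \cite{ADS} and De Giorgi's iteration.

In the opposite direction, for quadratic Hamiltonians in any dimension, we prove a lower bound for the density that gives existence under an explicit condition on the data. It uses a nonlinear version of the Hopf-Cole transformation of \cite{Gue}. The same change of variables appears for lattice gases in \cite{BDGJL}.

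\medskip

The paper is organized as follows. Section \ref{sec:prelim} contains the assumptions, the main theorems and the plan of the proof. Sections \ref{sec:energy}, \ref{sec:local} and \ref{sec:iteration} carry out the three steps of this plan. In Section \ref{sec:final} we prove the existence theorem and deduce the other main results. Appendix \ref{sec:app} recalls Lions' uniqueness argument.

\section{Preliminaries, assumptions and main results}\label{sec:prelim}

Let $\Omega$ be either the torus $\T^d:=\R^d/(2\Z)^d$ or the interval $(0,1)$. Densities are normalized to have mean value one on $\Omega$. For $\lambda>0$ we consider
\begin{equation}\label{eq:mfg}
\left\{
\begin{array}{ll}
-\partial_t u-\Delta u+\cH(\nabla u,m)=\lambda V(x)+f(m), & \text{in }(0,T)\times\Omega,\\[4pt]
\partial_t m-\Delta m-\nabla\cdot\big(mD_p\cH(\nabla u,m)\big)=0, & \text{in }(0,T)\times\Omega,\\[4pt]
m(0,\cdot)=m_0,\qquad u(T,\cdot)=g, & \text{in }\Omega.
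\end{array}
\right.
\end{equation}
On the interval we impose $u_x=m_x=0$ at $x=0,1$. The Hamiltonian is
\[
\cH(p,m)=\omega(m)\,h\!\left(\frac{|p|}{\omega(m)}\right),
\]
which corresponds to the running cost $\omega(m)h^*(|v|)$, where $h^*$ is the Legendre transform of $h$. The system \eqref{eq:model} is the case $h(z)=z^2/2$, $\omega(m)=m^\alpha$.

\medskip

{\bf Standing assumptions}

\medskip

We fix $\alpha>0$, $\gamma\in(1,2]$, $\sigma\in(0,\min\{1,\alpha\}]$ and $\Lambda\ge1$, and we set
\[
q:=1+\alpha,\qquad \gamma':=\frac{\gamma}{\gamma-1},\qquad \nu:=2\gamma'+2+\frac1\sigma,\qquad \kappa:=6\nu .
\]
The function $h\in C^1(\R)$ is even and convex, with $h(0)=0$. Thus $h$ and $\ell(z):=zh'(z)-h(z)$ are nonnegative. We assume
\begin{equation}\label{H1}
|z|^\gamma\le\Lambda\big(1+\min\{h(z),\ell(z)\}\big),\qquad h'(z)^2\le\Lambda\big(1+\ell(z)\big),\qquad z\in\R.\tag{H1}
\end{equation}
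The coupling $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and
\begin{equation}\label{H2}
f(m)\le\Lambda\big(m^\sigma+m^{1/\sigma}\big).\tag{H2}
\end{equation}
The function $\omega$ is continuous on $(0,\infty)$, and for some $\e\in[0,1]$
\begin{equation}\label{H3}
\Lambda^{-1}m^\alpha\le\omega(m)\le\Lambda\,\omega_\e(m),\qquad\text{where}\quad \omega_\e(m):=\e+m^\alpha+\big(\log(3+1/m)\big)^{-\kappa}.\tag{H3}
\end{equation}
The potential $V\in C^1([0,1])$ decreases away from $x=0$, in the sense that for some $0<r<R\le1$
\begin{equation}\label{H4}
V'\le0\ \text{ on }[0,R],\qquad V'<0\ \text{ on }[r,R].\tag{H4}
\end{equation}
Only on the torus shall we need Lions' monotonicity condition, in its strict form: $\omega$ is $C^1$ and nondecreasing, $h$ is $C^2$ on $(0,\infty)$ with $h''>0$, and
\begin{equation}\label{H5}
\frac{m\,\omega'(m)}{\omega(m)}\,z^2h''(z)<4\ell(z),\qquad m,z>0.\tag{H5}
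\end{equation}

\begin{remark}
The functions $h(z)=|z|^\gamma/\gamma$ and $h(z)=((1+z^2)^{\gamma/2}-1)/\gamma$ satisfy \eqref{H1}. The singular law $\omega=m^\alpha$ satisfies \eqref{H3} with $\e=0$, and $\omega=(a+m)^\alpha$, $0<a\le1$, satisfies it with $\e=a^\alpha$. For these two laws, \eqref{H5} holds with the first $h$ if $\alpha<4/\gamma$. It holds with the second if $\alpha<2$, because then $h''$ is nonincreasing on $(0,\infty)$, so that $\ell(z)\ge z^2h''(z)/2$. Assumption \eqref{H2} allows $f=0$ and, for small $\sigma$, any given positive power of $m$.
\end{remark}

\begin{definition}
A pair $(u,m)$ is a \emph{classical solution} of \eqref{eq:mfg} if $u,\nabla u,m,\nabla m$ are continuous and $m>0$ on $[0,T]\times\overline\Omega$, the derivatives $\partial_tu,D^2u$ are continuous on $(0,T)\times\overline\Omega$, the Fokker-Planck equation holds in the sense of distributions, and all the other conditions hold pointwise.
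\end{definition}

We ask for little regularity of $m$, which makes the non-existence statements stronger. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H4} with $\e=0$, and let $T_0>0$. There exists $\lambda_0$, depending only on $T_0$, $V$, $r$, $R$, $\alpha$, $\gamma$, $\sigma$ and $\Lambda$, such that the following holds for all $\lambda\ge\lambda_0$ and $T\ge T_0$.
\begin{itemize}
\item[(i)] If $\Omega=(0,1)$, then \eqref{eq:mfg} has no classical solution, whatever $m_0$ and $g$ are.
\item[(ii)] If $\Omega=\T^d$, $d\ge1$, if \eqref{H5} holds, and if $V,m_0,g$ are even functions of $x_1$ alone, then \eqref{eq:mfg} has no classical solution.
\end{itemize}
\end{theorem}

The next theorem does not use \eqref{H2}--\eqref{H5}. We write $\osc\varphi:=\sup\varphi-\inf\varphi$.

\begin{theorem}\label{thm:exist}
Let $\Omega=\T^d$ and $h(z)=z^2/2$. Let $V,g$ and $m_0>0$ be smooth. Let $\omega$ and $f$ be smooth on $(0,\infty)$, with $\omega$ positive and nondecreasing and $f$ bounded. If
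\begin{equation}\label{eq:cond}
\osc g+T\big(\lambda\osc V+\osc f\big)<2\int_0^{\min m_0}\frac{\omega(s)}{s}\,ds,
\end{equation}
then \eqref{eq:mfg} has a smooth classical solution, which can be chosen even in $x_1$ if the data are. In particular, if $\int_0^1\omega(s)s^{-1}ds=\infty$, then there is a solution for all such data and all $T$.
\end{theorem}

Together these results describe how the solutions of \eqref{eq:model} degenerate.

\begin{theorem}\label{thm:degenerate}
Let $\Omega=\T^d$, $h(z)=z^2/2$, $0<\alpha<2$, $V=\cos(\pi x_1)$, $m_0=1$ and $g=0$. Let $f$ satisfy \eqref{H2} and be bounded and smooth on $(0,\infty)$.
\begin{itemize}
\item[(i)] Let $\omega=m^\alpha$ and let $\lambda$ be large enough. There is $T_*\in(0,1]$ such that \eqref{eq:mfg} has a unique classical solution $(u^T,m^T)$ for each $T<T_*$ and none for $T=T_*$. Moreover $\min m^T\to0$ as $T\uparrow T_*$.
\item[(ii)] Let $0<t_1<t_2<T$, $0<r<1$ and $\cR:=[t_1,t_2]\times\{|x_1|\le r\}$, and let $\lambda$ be large enough. For $a\in(0,1]$, the unique classical solution $(u_a,m_a)$ with $\omega=(a+m)^\alpha$ satisfies
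\[
\iint_{\cR}m_a^{1+\alpha}\le C\,2^{-a^{-\alpha/\kappa}},\qquad\qquad \lim_{a\to0}\iint_{\cR}|\nabla u_a|=0,
\]
where $C$ and the lower bound on $\lambda$ do not depend on $a$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) In (ii), every limit $(u,m)$ as $a\to0$ has $m=0$ and $\nabla u=0$ in $\cR$. There $-\partial_tu-\Delta u$ does not depend on $x$, whereas $V$ does. So the Hamilton-Jacobi equation cannot hold as an equality under the convention $\cH=0$ on $\{m=0\}$, and a relaxation such as the one in \cite{AP} is needed.

(2) The transition between the two behaviours lies on a logarithmic scale. Take $h=z^2/2$, $f=0$ and $\omega(m)=m+(\log(3+1/m))^{-\beta}$. For $0<\beta\le1$, even smooth data on $\T^1$ always give an even solution. For $\beta\ge42$ they need not, by Theorem \ref{thm:main}(i) with $\alpha=\sigma=1$. We have not determined the critical exponent.

(3) The proof uses that no current crosses $x=0$, which is ensured by the wall in Theorem \ref{thm:main}(i) and by symmetry in Theorem \ref{thm:main}(ii). We do not know whether non-existence holds for an open set of data on the torus.
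\end{remark}

\subsection{The strategy of the proof}

Theorem \ref{thm:main} follows from an estimate that is local in time and involves neither $m_0$ nor $g$.

\begin{theorem}\label{thm:key}
Assume \eqref{H1}--\eqref{H4}, let $\Omega=(0,1)$ and let $\tau\in(0,1]$. There exist $\lambda_0$ and $C_0$, depending only on $\tau,V,r,R,\alpha,\gamma,\sigma,\Lambda$, with the following property. If $\lambda\ge\lambda_0$, if $(u,m)$ is a classical solution of \eqref{eq:mfg} and if $t_0\in[3\tau,T-3\tau]$, then
\[
\int_{t_0-\tau}^{t_0+\tau}\int_0^r m^{1+\alpha}\,dx\,dt\le C_0\,\lambda\,2^{-\e^{-1/\kappa}},
\]
where the right-hand side is zero if $\e=0$.
\end{theorem}

The proof has three steps.

\medskip

{\bf Step 1.} We test the backward equation with functions built from the primitive $M$ of $m$, and the forward equation with $m^\alpha$. The kinetic energy is the dissipation in the first estimate and the source in the second. Combining them gives $\iint m^q\le C\lambda$, independently of the initial and terminal data (Section \ref{sec:energy}).

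\medskip

{\bf Step 2.} We localize both estimates near $x=0$. The backward one bounds $\lambda\iint m$ and the kinetic energy by a superlinear quantity $\cY$ on a slightly larger rectangle. The forward one then bounds $\iint m^{3q}$ by $\cY^3$ (Section \ref{sec:local}).

\medskip

{\bf Step 3.} We interpolate between these two bounds to control $\cY$ again, and we iterate on shrinking rectangles (Section \ref{sec:iteration}).

\subsection{Notation and some preliminary inequalities}

In Sections \ref{sec:energy}--\ref{sec:iteration} we work in the setting of Theorem \ref{thm:key}, with $\lambda\ge3$. The constants $c,C>0$ depend only on $\tau,V,r,R,\alpha,\gamma,\sigma,\Lambda$. We write $\omega=\omega(m)$, $f=f(m)$ and
\[
p:=u_x,\qquad z:=\frac p\omega,\qquad b:=h'(z),\qquad \cH=\omega h(z),\qquad E:=m(pb-\cH)=m\,\omega\,\ell(z)\ge0 .
\]
We call $E$ the kinetic energy. Let $M(t,x):=\int_0^xm(t,y)\,dy$. Since $m_x+mb$ is continuous and vanishes at $x=0,1$, we have
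\begin{equation}\label{eq:M}
M_t-M_{xx}=mb,\qquad M(t,0)=0,\qquad M(t,1)=1 .
\end{equation}
For $\varrho\in[0,1]$ we set
\[
I_\varrho:=\{|t-t_0|<(1+\varrho)\tau\},\qquad r_\varrho:=r+\varrho(R-r),\qquad Q_\varrho:=I_\varrho\times(0,r_\varrho),
\]
\[
\cY(\varrho):=\iint_{Q_\varrho}(m+M)\,\omega_\e(m).
\]
By Young's inequality and \eqref{H1}, for $A>0$ and $B\ge0$,
\begin{equation}\label{eq:young}
B|z|\le A\big(1+\min\{h(z),\ell(z)\}\big)+CB^{\gamma'}A^{1-\gamma'} .
\end{equation}
From \eqref{H1}, \eqref{H3} and $\sigma\le\alpha$ we obtain
\begin{equation}\label{eq:elem}
m^qb^2\le C(m^q+E),\qquad m^\sigma\le C\omega_\e(m),\qquad \omega_\e(m)\le2+m^\alpha .
\end{equation}
Finally, for all $m,s>0$,
\begin{equation}\label{eq:doubling}
\omega_\e(m)\le C\,\omega_\e(s)\Big(1+(m/s)^{3q-1}\Big).
\end{equation}
For $m\le s$ this is the monotonicity of $\omega_\e$. For $m>s$ it follows from $\alpha\le3q-1$ and from $\log(3+1/s)\le(1+\log(m/s))\log(3+1/m)$.

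\section{Energy estimates for the forward-backward system}\label{sec:energy}

\begin{lemma}\label{lem:back}
Let $W,W_t,W_x,W_{xx}$ be continuous on $(0,T)\times[0,1]$. Suppose that $W$ vanishes for $x=0,1$ and for $t$ outside a compact subset of $(0,T)$. Then
\begin{equation}\label{eq:back}
\iint\big[p\,(W_t-W_{xx})-(\cH-f)W_x\big]=\lambda\iint V'W .
\end{equation}
\end{lemma}

\begin{proof}
We multiply the Hamilton-Jacobi equation by $-W_x$ and integrate. Since $W$ vanishes on the boundary, $\iint u_tW_x=\iint u_xW_t$ and $-\iint VW_x=\iint V'W$. Since $p=0$ for $x=0,1$, we also have $\iint u_{xx}W_x=-\iint pW_{xx}$.
\end{proof}

\begin{lemma}\label{lem:forw}
Let $v:=m^{q/2}$ and $\eta\in C^1([0,T]\times[0,1])$. For almost every $t$,
\begin{equation}\label{eq:forw}
\frac{d}{dt}\int_0^1\eta^2m^q+c\int_0^1\eta^2v_x^2\le C\int_0^1\Big[\big(\eta^2+\eta_x^2+|\eta\eta_t|\big)m^q+\eta^2E\Big].
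\end{equation}
\end{lemma}

\begin{proof}
The density is bounded and bounded away from zero, with $m\in L^2(0,T;H^1)$ and $m_t\in L^2(0,T;(H^1)')$. We may therefore test its equation with $\eta^2m^\alpha$, which gives
\[
\frac1q\frac d{dt}\int_0^1\eta^2m^q=\frac2q\int_0^1\eta\eta_tm^q-\int_0^1\big(\alpha\eta^2m^{\alpha-1}m_x+2\eta\eta_xm^\alpha\big)(m_x+mb).
\]
By Young's inequality, the last integral is at least
\[
\frac\alpha2\int_0^1\eta^2m^{\alpha-1}m_x^2-C\int_0^1\big(\eta_x^2m^q+\eta^2m^qb^2\big).
\]
We conclude with \eqref{eq:elem} and the identity $v_x^2=(q/2)^2m^{\alpha-1}m_x^2$.
\end{proof}

\begin{proposition}\label{prop:global}
We have $\displaystyle\int_{I_1}\int_0^1(m^q+\cH)\le C\lambda$. In particular $\cY(1)\le C_0\lambda$ for some constant $C_0\ge1$.
\end{proposition}

\begin{proof}
Let $\theta\in C^1_c((t_0-3\tau,t_0+3\tau))$ satisfy $0\le\theta\le1$, $\theta=1$ on $I_1$ and $|\theta'|\le C$. Set $n:=q\gamma'$, $\zeta:=\theta^n$ and
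\[
X:=\iint\zeta v_x^2,\qquad Z:=\iint\theta^{\,n-\gamma'}m^q .
\]
Both quantities are finite. We take $W=\zeta\,(M-x)$ in \eqref{eq:back}. By \eqref{eq:M},
\[
\iint\zeta\big[E+\cH+(m-1)f(m)\big]=\iint(\lambda V'\zeta-p\zeta')(M-x).
\]
Since $f$ is nondecreasing, $\int_0^1(m-1)f(m)\ge f(1)\int_0^1(m-1)=0$. Also $|M-x|\le1$, and \eqref{eq:young} with $A=\zeta/2$ and $B=|\zeta'|$ gives
\[
|p\zeta'|\le\tfrac12\zeta\cH+C\theta^{\,n-\gamma'}\omega .
\]
As $\omega\le C(1+m^q)$, we find
\begin{equation}\label{eq:g1}
\iint\zeta(E+\cH)\le C\lambda+CZ .
\end{equation}
Next we integrate \eqref{eq:forw} in time with $\eta=\theta^{n/2}$. Using \eqref{eq:g1} to bound the kinetic energy, we get
\begin{equation}\label{eq:g2}
X\le C\lambda+CZ .
\end{equation}
At each time $m$ has mean one, so it takes the value one and $\|v\|_{L^\infty}\le1+\|v_x\|_{L^2}$. Hence
\[
\int_0^1m^q\le\|m\|_{L^\infty}^\alpha\le\big(1+\|v_x\|_{L^2}\big)^{2\alpha/q}.
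\]
Since $n-\gamma'=n\alpha/q$, H\"older's inequality in time yields $Z\le C+CX^{\alpha/q}$. As $\alpha/q<1$, this and \eqref{eq:g2} imply $X+Z\le C\lambda$. Together with \eqref{eq:g1}, this proves the first claim. The second follows from $(m+M)\omega_\e(m)\le C(1+m^q)$.
\end{proof}

\section{More estimates near the wall}\label{sec:local}

Throughout this section $0\le\varrho<\varrho+\delta\le1$.

\begin{proposition}\label{prop:back}
We have
\[
\lambda\iint_{Q_\varrho}m+\iint_{Q_\varrho}E\le C\delta^{-\nu}\,\cY(\varrho+\delta).
\]
\end{proposition}

\begin{proof}
Let $\theta\in C^1_c(I_{\varrho+\delta})$ satisfy $0\le\theta\le1$, $\theta=1$ on $I_\varrho$ and $|\theta'|\le C/\delta$. Set
\[
N:=\gamma'+1+\frac1\sigma,\qquad \xi(x):=(r_{\varrho+\delta}-x)_+,\qquad \zeta:=\theta^N\xi^N .
\]
Then $\zeta_x\le0$, and $V'\le0$ on the support of $\zeta$. We take $W=\zeta M$ in \eqref{eq:back}, which is allowed because $M(t,0)=0$. By \eqref{eq:M},
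\[
W_t-W_{xx}=\zeta mb+M(\zeta_t-\zeta_{xx})-2m\zeta_x,\qquad W_x=\zeta m-|\zeta_x|M .
\]
Therefore
\begin{equation}\label{eq:local}
\iint\Big[\lambda|V'|\zeta M+\zeta E+|\zeta_x|M\cH+\zeta mf\Big]
=\iint\Big[2pm\zeta_x+pM(\zeta_{xx}-\zeta_t)+|\zeta_x|Mf\Big].
\end{equation}
All the terms on the left are nonnegative. We absorb the three terms on the right into the last three terms on the left. It is enough to work where $\zeta>0$, and there $0<\theta,\xi\le1$.

For the first term we use \eqref{eq:young} with $A=\zeta/2$ and $B=2|\zeta_x|$. Here $B^{\gamma'}A^{1-\gamma'}=C\theta^N\xi^{N-\gamma'}\le C$. Since $p=\omega z$,
\[
2|pm\zeta_x|\le\tfrac12\zeta E+Cm\,\omega .
\]
For the second term we use \eqref{eq:young} with $A=|\zeta_x|=N\theta^N\xi^{N-1}$ and $B=|\zeta_{xx}|+|\zeta_t|\le C\delta^{-1}\theta^{N-1}\xi^{N-2}$. Now $B^{\gamma'}A^{1-\gamma'}\le C\delta^{-\gamma'}\theta^{N-\gamma'}\xi^{N-1-\gamma'}\le C\delta^{-\gamma'}$, so
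\[
|pM(\zeta_{xx}-\zeta_t)|\le|\zeta_x|M\cH+C\delta^{-\gamma'}M\omega .
\]
For the third term, note that $yf(m)\le mf(m)+yf(y)$ for all $y\ge0$, because $f$ is nonnegative and nondecreasing. We take $y=NM/\xi$, so that $\zeta y=|\zeta_x|M$. By \eqref{H2} and $M\le1$,
\[
|\zeta_x|Mf\le\zeta mf+C\xi^{N-1-1/\sigma}M^{1+\sigma}\le\zeta mf+CM^{1+\sigma}.
\]
By Jensen's inequality and \eqref{eq:elem}, $M(t,x)^{1+\sigma}\le\int_0^xm^{1+\sigma}\le C\int_0^xm\,\omega_\e(m)$.

Inserting these bounds in \eqref{eq:local} and using $\omega\le\Lambda\omega_\e$, we arrive at
\[
\iint\zeta\big(\lambda|V'|M+E\big)\le C\delta^{-\gamma'}\,\cY(\varrho+\delta).
\]
On $Q_\varrho$ we have $\zeta\ge c\delta^N$. For $t\in I_\varrho$, the monotonicity of $M$ in $x$ and \eqref{H4} give
\[
\int_0^1|V'|\zeta M\,dx\ge M(t,r_\varrho)\,\min_{[r,R]}|V'|\int_{r_\varrho}^{r_{\varrho+\delta}}\xi^N\,dx\ge c\,\delta^{N+1}\int_0^{r_\varrho}m\,dx .
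\]
Since $\nu=N+1+\gamma'$, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:forw}
We have
\[
\iint_{Q_\varrho}m^{3q}\le C\big(\delta^{-\nu}\,\cY(\varrho+\delta)\big)^3 .
\]
\end{proposition}

\begin{proof}
Let $\eta$ be a $C^1$ function with $0\le\eta\le1$ and $|\eta_t|+|\eta_x|\le C/\delta$, equal to one on $Q_\varrho$ and to zero outside $I_{\varrho+\delta/2}\times[0,r_{\varrho+\delta/2})$. Set $w:=\eta v$. We integrate \eqref{eq:forw} in time, and then apply Proposition \ref{prop:back} with $\varrho+\delta/2$ and $\delta/2$ in place of $\varrho$ and $\delta$. Since $m^q\le m\,\omega_\e(m)$ and $\nu\ge2$, this gives
\[
\sup_t\int_0^1w^2+\iint w_x^2\le C\iint_{Q_{\varrho+\delta/2}}\big(\delta^{-2}m^q+E\big)\le C\delta^{-\nu}\,\cY(\varrho+\delta).
\]
As $w(t,1)=0$, we have $\|w\|_{L^\infty}^2\le2\|w\|_{L^2}\|w_x\|_{L^2}$ at each time. Hence
\[
\iint w^6\le4\Big(\sup_t\int_0^1w^2\Big)^2\iint w_x^2 ,
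\]
and $w^6=m^{3q}$ on $Q_\varrho$.
\end{proof}

\section{The formation of vacuum}\label{sec:iteration}

\begin{proof}[Proof of Theorem \ref{thm:key}]
On the interval $(0,r_\varrho)$, whose length is at most one, we have $M\le\int_0^{r_\varrho}m$. By H\"older's inequality,
\[
\int_0^{r_\varrho}M\le\int_0^{r_\varrho}m,\qquad\qquad \int_0^{r_\varrho}Mm^{3q-1}\le\int_0^{r_\varrho}m^{3q}.
\]
Thus \eqref{eq:doubling} and Propositions \ref{prop:back} and \ref{prop:forw} give, for every $s>0$,
\begin{equation}\label{eq:rec}
\begin{split}
\cY(\varrho)&\le C\omega_\e(s)\iint_{Q_\varrho}\big(m+s^{1-3q}m^{3q}\big)\\
&\le C\delta^{-3\nu}\,\omega_\e(s)\left(\frac{\cY(\varrho+\delta)}{\lambda}+\frac{\cY(\varrho+\delta)^3}{s^{3q-1}}\right).
\end{split}
\end{equation}
For $k\ge0$ set
\[
Y_k:=\cY\Big(\frac1{k+1}\Big),\qquad y_k:=C_0\lambda2^{-k},\qquad s_k:=(\lambda y_k^2)^{1/(3q-1)} .
\]
By Proposition \ref{prop:global}, $Y_0\le y_0$. Suppose that $Y_k\le y_k$. We apply \eqref{eq:rec} with $\varrho=\frac1{k+2}$, $\delta=\frac1{(k+1)(k+2)}$ and $s=s_k$. Recalling that $\kappa=6\nu$, we find
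\begin{equation}\label{eq:step}
Y_{k+1}\le\frac{C}{\lambda}\,(k+1)^\kappa\,\omega_\e(s_k)\,y_k .
\end{equation}

Assume that $k\le\e^{-1/\kappa}$, which is no restriction if $\e=0$. We estimate separately the three terms that make up $\omega_\e(s_k)$. First,
\[
(k+1)^\kappa\e\le2^\kappa .
\]
Second, $3q-1=3\alpha+2$ and $s_k^{3\alpha+2}=C_0^2\lambda^34^{-k}$, so
\[
(k+1)^\kappa s_k^\alpha\le C\lambda^{3\alpha/(3\alpha+2)} .
\]
Third, $k\log4=\log(C_0^2\lambda^3)+(3\alpha+2)\log(1/s_k)$. Both $\log\lambda$ and $\log(3+1/s_k)$ are at least one, so $k+1\le C\log\lambda\,\log(3+1/s_k)$. Hence
\[
(k+1)^\kappa\big(\log(3+1/s_k)\big)^{-\kappa}\le C(\log\lambda)^\kappa .
\]
These three bounds are independent of $k$ and $\e$, and they are $o(\lambda)$ as $\lambda\to\infty$. So there is $\lambda_0$ such that, for $\lambda\ge\lambda_0$, \eqref{eq:step} gives $Y_{k+1}\le y_k/2=y_{k+1}$.

By induction, $Y_k\le y_k$ for all integers $0\le k\le\e^{-1/\kappa}+1$. Moreover $\iint_{Q_0}m^q\le Y_k$ for every $k$. We conclude by taking $k=\lfloor\e^{-1/\kappa}\rfloor+1$ if $\e>0$, and by letting $k\to\infty$ if $\e=0$.
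\end{proof}

\begin{remark}
The relation $b=h'(z)$ was never used. The proof needs only that $b$ is a continuous function of $z$ vanishing at $0$, that $h$ and $\ell:=zb-h$ are nonnegative, and that \eqref{H1} holds with $b$ in place of $h'$. In mean field type control with congestion \cite{AL}, the Hamiltonian in the backward equation is $\cH+m\partial_m\cH$. For $h=|z|^\gamma/\gamma$ and $\omega=m^\alpha$ this equals $(1-\alpha(\gamma-1))\cH$. Theorem \ref{thm:key} therefore holds for that system too when $\alpha(\gamma-1)<1$, provided that the coupling in its backward equation satisfies \eqref{H2}.
\end{remark}

\section{Solvability and breakdown of the system}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda_0$ be given by Theorem \ref{thm:key} with $\tau=\min\{1,T_0/6\}$. A classical solution on $(0,1)$ would have $\iint_{Q_0}m^q=0$ for $t_0=T/2$. This contradicts $m>0$ and proves (i).

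In case (ii), a classical solution is unique by Proposition \ref{prop:unique}. It is therefore invariant under translations in $x_2,\dots,x_d$ and under $x_1\mapsto-x_1$. Being also $2$-periodic, it satisfies the Neumann conditions at $x_1=0$ and $x_1=1$. Its restriction to $0\le x_1\le1$ contradicts (i).
\end{proof}

For the other two theorems we take $\Omega=\T^d$ and $h(z)=z^2/2$, with $V,g,m_0,\omega,f$ as in Theorem \ref{thm:exist}. Given $m_*>0$, let $\psi:\R\to(0,\infty)$ be smooth and convex, constant on $(-\infty,m_*/2]$, with $\psi(s)=s$ for $s\ge m_*$. Then $\psi(s)\ge s$ and $0\le\psi'\le1$. The \emph{truncated system} is \eqref{eq:mfg} with $\omega\circ\psi$ and $f\circ\psi$ in place of $\omega$ and $f$. It coincides with \eqref{eq:mfg} for pairs with $m\ge m_*$.

\begin{lemma}\label{lem:trunc}
For every $T>0$ the truncated system has a smooth solution with $m>0$, which can be chosen even in $x_1$ if the data are. For some $\beta\in(0,1)$, these solutions are bounded in $C^{1+\beta/2,2+\beta}$, uniformly for $T$ in compact subsets of $(0,\infty)$.
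\end{lemma}

\begin{proof}
This is a standard fixed point argument, based on the scalar theory in \cite[Chapters III--V]{LSU}. We freeze a H\"older continuous function $\bar m$ in the coefficients $\omega\circ\psi$ and $f\circ\psi$, and solve the Hamilton-Jacobi equation. The maximum principle bounds $u$. Since $\omega\circ\psi$ is bounded below by a positive constant, we have $|\partial_tu+\Delta u|\le C(1+|\nabla u|^2)$, and so $\nabla u$ is bounded. Neither bound depends on $\bar m$.

The Fokker-Planck equation with drift $\nabla u/\omega(\psi(\bar m))$ is then linear with a bounded drift. By the De Giorgi-Nash theorem and the Harnack inequality, its solution $m$ is positive and bounded in a H\"older space, with exponent and bound independent of $\bar m$. The map $\bar m\mapsto m$ is continuous and compact on a H\"older space of smaller exponent, and it preserves evenness. Schauder's theorem gives a fixed point. The Schauder estimates, applied to the two equations in turn, give the stated regularity and bounds.
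\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By \eqref{eq:cond}, we can choose $m_*\in(0,\min m_0)$ such that
\begin{equation}\label{eq:mstar}
\osc g+T\big(\lambda\osc V+\osc f\big)<2\int_{m_*}^{\min m_0}\frac{\omega(s)}s\,ds .
\end{equation}
Let $(u,m)$ be given by Lemma \ref{lem:trunc}. It suffices to prove that $m\ge m_*$. In the rest of the proof $\omega$ and $f$ denote the truncated functions, which does not affect \eqref{eq:mstar}, and $F:=\lambda V+f(m)$.

Let $\chi(s):=s/\omega(s)$, let $\phi$ be a primitive of $1/\chi$ on $(0,\infty)$, and write $\phi=\phi(m)$. The Fokker-Planck equation reads $\partial_tm=\nabla\cdot\big(\chi(m)\nabla(\phi+u)\big)$, and so
\[
\partial_t\phi=\Delta(\phi+u)+\chi'(m)\,\nabla\phi\cdot\nabla(\phi+u).
\]
Set $K:=u+2\phi$. We have $4\nabla\phi\cdot\nabla(\phi+u)=|\nabla K|^2-|\nabla u|^2$ and $\chi'=1/\omega-m\omega'/\omega^2$. Adding the equation for $u$ to twice the equation for $\phi$, we obtain
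\[
\partial_tK-\Delta K-\frac{\chi'(m)}2|\nabla K|^2=\frac{m\,\omega'(m)}{2\,\omega(m)^2}|\nabla u|^2-F\ge-\sup F .
\]
The maximum principle, applied forward in time to $K$ and backward in time to $u$, gives
\[
K(t,\cdot)\ge\min K(0,\cdot)-t\sup F,\qquad u(0,\cdot)\ge\min g+T\inf F,\qquad u(t,\cdot)\le\max g+(T-t)\sup F .
\]
Therefore
\[
2\phi(m)=K-u\ge2\phi(\min m_0)-\osc g-T\osc F>2\phi(m_*),
\]
where the last inequality follows from \eqref{eq:mstar}. Since $\phi$ is increasing, $m>m_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Assumption \eqref{H4} holds for any $0<r<R<1$.

(i) Let $T_*$ be the infimum of the horizons for which there is no classical solution. Theorem \ref{thm:exist} gives $T_*>0$, and Theorem \ref{thm:main} gives $T_*\le1$ for large $\lambda$. Uniqueness for $T<T_*$ follows from Proposition \ref{prop:unique}.

Since $s\psi'(s)\le\psi(s)$, each truncated system satisfies \eqref{H5}, and its solution is unique. By the bounds of Lemma \ref{lem:trunc}, this solution depends continuously on $T$ in the uniform norm, once time is rescaled to $[0,1]$.

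Suppose that \eqref{eq:mfg} has a classical solution for $T=T_*$, and truncate at a level $m_*$ strictly below the minimum of its density. The truncated solutions then have $m>m_*$ for all $T$ near $T_*$, so they solve \eqref{eq:mfg}. This contradicts the definition of $T_*$.

Suppose now that $\min m^{T_n}\ge m_*>0$ along a sequence $T_n\uparrow T_*$. These solutions solve the system truncated at $m_*$. By continuity, the truncated solution for $T=T_*$ also has $m\ge m_*$. It thus solves \eqref{eq:mfg}, which we have just excluded.

(ii) The solution exists by Theorem \ref{thm:exist}, and it is unique by Proposition \ref{prop:unique}. As in the proof of Theorem \ref{thm:main}, it reduces to a solution on $(0,1)$. Assumption \eqref{H3} holds with $\e=a^\alpha$ and with $\Lambda$ independent of $a$. We take $\tau=\frac13\min\{1,t_1,T-t_2\}$ and cover $[t_1,t_2]$ by finitely many intervals $(t_0-\tau,t_0+\tau)$ with $t_0\in[t_1,t_2]$. Theorem \ref{thm:key} then gives the first claim. By the Cauchy-Schwarz inequality,
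\[
\Big(\iint_\cR|\nabla u_a|\Big)^2\le2\iint_\cR\cH(\nabla u_a,m_a)\ \iint_\cR(a+m_a)^\alpha .
\]
The first integral on the right is bounded uniformly in $a$ by Proposition \ref{prop:global}. The second tends to zero by the first claim.
\end{proof}

\appendix

\section{A uniqueness result}\label{sec:app}

The following argument is due to Lions \cite{Lio}; see also \cite{AP}. We include it in the form used above.

\begin{proposition}\label{prop:unique}
Let $\Omega=\T^d$. Assume \eqref{H1} and \eqref{H5}, and let $f$ be continuous and nondecreasing. Then \eqref{eq:mfg} has at most one classical solution.
\end{proposition}

\begin{proof}
Let $(u^0,m^0)$ and $(u^1,m^1)$ be two solutions. Set $\mu:=m^1-m^0$ and $P:=\nabla u^1-\nabla u^0$. For $s\in[0,1]$, let $m^s:=m^0+s\mu$, $p^s:=\nabla u^0+sP$ and
\[
G(s):=m^sD_p\cH(p^s,m^s)\cdot P-\cH(p^s,m^s)\,\mu .
\]
Differentiating $\int(u^1-u^0)\mu$ in time and using the initial and terminal conditions, we obtain
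\begin{equation}\label{eq:LL}
\iint\Big[G(1)-G(0)+\big(f(m^1)-f(m^0)\big)\mu\Big]=0 .
\end{equation}
Where $P=0$ we have $G(1)\ge G(0)$, because $\partial_m\cH=-\omega'\ell\le0$.

Where $P\ne0$, the vector $z:=p^s/\omega(m^s)$ vanishes for at most one value of $s$. For the other values, let $S$ be the Hessian of $h(|\cdot|)$ at $z$. It is positive definite, and $z\cdot Sz=|z|^2h''(|z|)$. With $\omega,\omega'$ evaluated at $m^s$ and $\beta:=m^s\omega'/\omega$, we compute
\begin{align*}
G'(s)&=\omega'\ell(|z|)\,\mu^2-\beta\mu\,z\cdot SP+\frac{m^s}\omega P\cdot SP\\
&\ge\Big(1-\frac{\beta|z|^2h''(|z|)}{4\ell(|z|)}\Big)\frac{m^s}\omega\,P\cdot SP>0,
\end{align*}
by the Cauchy-Schwarz and Young inequalities and \eqref{H5}. As $G$ is continuous, $G(1)>G(0)$. So \eqref{eq:LL} forces $P\equiv0$.

The two densities now solve the same scalar equation, with flux $m\mapsto mD_p\cH(\nabla u^0,m)$. The derivative of this flux is bounded by $h'(|z|)+\beta|z|h''(|z|)\le5h'(|z|)$, where we used \eqref{H5} and $\ell(z)\le zh'(z)$. Hence it is Lipschitz on the range of $m^0$ and $m^1$. An $L^2$ estimate and Gr\"onwall's lemma give $m^0=m^1$. Finally, $\partial_t(u^1-u^0)=0$ and $u^1=u^0$ at time $T$.
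\end{proof}

\end{document}
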